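\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\QS}{QS}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Quasisymmetric rigidity of $F_{n,p}$]{An elementary proof of the quasisymmetric rigidity of Sierpi\'nski carpets $F_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeng and Su proved that every quasisymmetric self-map of the square Sierpi\'nski carpet $F_{n,p}$ is a Euclidean isometry, and that these carpets are quasisymmetrically distinct from one another and from the standard carpets. We give a short proof of these results by a length--area argument. It needs no uniformization, rigidity of round carpets, carpet modulus, weak tangents or quasiconformal maps.
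\end{abstract}

\maketitle

\section{Introduction}

Sierpi\'nski carpets are all homeomorphic \cite{Wh}, yet a given carpet may have very few quasisymmetric self-maps. This paper concerns one family for which this happens.

A \emph{carpet} is a set $S=\mathbb S^2\setminus\bigcup_{i\in\mathbb N}D_i$ with empty interior, where the $D_i$ are Jordan regions with disjoint closures and diameters tending to $0$. The curves $\partial D_i$ are its \emph{peripheral circles}. A homeomorphism $f$ between metric spaces is \emph{quasisymmetric} \cite{TV} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(f(x),f(y))\le\eta(t)\,d(f(x),f(z)).
\]
Compositions and inverses of such maps are quasisymmetric. We write $\QS(S)$ for the group of quasisymmetric maps of $S$ onto itself.

For odd $m\ge3$, the standard carpet $S_m$ is obtained from the unit square by repeatedly deleting the middle square of an $m\times m$ grid. Bonk and Merenkov showed that $\QS(S_m)$ consists of isometries, first for $m=3$ \cite{BM1} and later for all $m$ \cite{BM2}. Zeng and Su \cite{ZS} adapted the method of \cite{BM1} to the carpets $F_{n,p}$ defined below. Their proof uses Bonk's uniformization by round and by square carpets \cite{Bo}, the M\"obius rigidity of round carpets \cite{BKM}, carpet modulus with and without a group action, and weak tangents. Rao and Wen \cite{RW} treated further symmetric carpets by means of carpet modulus and weak tangents. Recently Wang and Wen \cite{WW} classified a much larger family of self-similar carpets, which includes $S_m$ and $F_{n,p}$. They use round uniformization and Merenkov's local theory of Schottky maps \cite{Me}.

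Our purpose is to prove the theorems of Zeng and Su directly from the definition of quasisymmetry. Beyond elementary measure theory and plane topology, we quote only Whyburn's topological description of peripheral circles.

\subsection{Main results}
Let $n\ge5$ and $1\le p<\frac n2-1$ be integers. Divide $[0,1]^2$ into $n^2$ equal closed squares. Delete the open square $Q_1=(\frac pn,\frac{p+1}n)^2$ and its three images under the rotations of $[0,1]^2$. Do the same in each of the $n^2-4$ remaining squares, and continue indefinitely. The set that is left is $F_{n,p}$. It is invariant under the group $H$ of the eight symmetries of the unit square.

The following three theorems are the main results of \cite{ZS}.

\begin{theorem}\label{thm:standard}
No quasisymmetric map takes a standard carpet $S_m$ onto $F_{n,p}$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
$\QS(F_{n,p})=H$. In particular, all quasisymmetric self-maps of $F_{n,p}$ are Euclidean isometries.
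\end{theorem}

\begin{theorem}\label{thm:classify}
A quasisymmetric map of $F_{n,p}$ onto $F_{n',p'}$ exists precisely when $n=n'$ and $p=p'$.
\end{theorem}

\subsection{Idea of the proofs}
Let $A=[0,1]^2\setminus Q_1$. We study essential embeddings of this annulus into itself that are quasisymmetric on the carpet and send deleted squares to deleted squares. Proposition~\ref{prop:key} says that they cannot shrink a connected subset of the carpet by much, \emph{whatever their distortion function is}. It can therefore be applied to all the iterates of one embedding. This gives a Schwarz lemma, which replaces the comparison of carpet moduli and singles out five peripheral circles. It also gives a three-circle theorem, which was previously deduced from \cite{Bo,BKM}. Thus $\QS(F_{n,p})$ is a permutation group on five objects. A parity argument, in place of weak tangents, then proves Theorem~\ref{thm:rigid}, and the other two theorems follow from it.

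Several ideas are borrowed. Lemma~\ref{lem:corners} is a case of \cite[Theorem~1.4]{BM1}, which is modelled on Schramm's uniqueness theorem for square tilings \cite{S1}; we include a proof. Proposition~\ref{prop:key} is a form of the classical length--area principle. The way it counts deleted squares and sets aside an exceptional one goes back to transboundary modulus \cite{S2,Bo}. The Schwarz lemma is an analogue of the fact that an essential holomorphic self-map of an annulus is an automorphism \cite{Hu}. Wen \cite{We} has also used iteration together with the four-corner theorem. In Section~\ref{sec:five}, passing to the parent cell comes from \cite[Lemma~5.1]{BM1} and counting siblings comes from \cite{ZS}. Locating the corners by conjugating reflections also follows \cite{BM1,ZS}.

\subsection{Remark}
Zeng and Su state the same results, without proof, for the carpets $F_{n,p,r}$ in which $Q_1=(\frac pn,\frac{p+r}n)^2$, where $p,r\ge1$ and $p+r<\frac n2$. Our proof covers these too. A hole of level $k$ then has side $rn^{-k}$, the areas in (F3) become $(1-4r^2/n^2)^k$, and the lower bound in (F2) is divided by $r$. Steps~2 and~3 of Proposition~\ref{prop:key} then need $2n-2>4r$ and $n-2r\ge1$, and both hold. The parameters are recovered from the two largest side lengths of holes, $r/n$ and $r/n^2$, and from the position of $Q_1$. On the other hand, Section~\ref{sec:rigidity} relies on the four symmetric holes, so we do not recover the results of \cite{BM2,WW}.

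\section{Length and area}\label{sec:length}

Write $F=F_{n,p}\subset\mathbb C\subset\mathbb S^2$. From now on, distances and diameters refer to the norm $\|z\|=\max\{|\Re z|,|\Im z|\}$. This does not change the class of quasisymmetric maps. All squares have sides parallel to the axes, and $\ell(Q)=\diam Q$ is the side length of a square $Q$.

\subsection{Cells and holes}
The closed squares of side $n^{-k}$ that remain after $k$ steps are the \emph{cells of level $k$}. The open squares deleted at step $k$ are the \emph{holes of level $k$}. Each of these lies in one cell of level $k-1$, its \emph{parent}. Let $Q_1,\dots,Q_4$ be the holes of level $1$, numbered counterclockwise. Put $M_i=\partial Q_i$, and let $O$ be the boundary of the unit square. The peripheral circles of $F$ are $O$ and the boundaries of the holes.

The following facts come from the construction by induction on the level.
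\begin{enumerate}
\item[(F1)] A square of one of the grids of mesh $n^{-k}$ that lies in a cell $T$ and touches $\partial T$ is a cell. Hence $\partial T\subset F$, and $F\cap T$ is a scaled copy of $F$. Any two cells of level $k$ are joined by a chain of cells of level $k$ in which consecutive cells share a side.
\item[(F2)] Each hole of level $k$ is surrounded by a ring of cells of level $k$. Hence distinct holes satisfy $\dist(Q,Q')\ge\min\{\ell(Q),\ell(Q')\}$.
\item[(F3)] The cells of level $k$ have total area $(1-4/n^2)^k$, which tends to $0$. Hence $\sum_Q\ell(Q)^2=1$, the sum being over all holes.
\item[(F4)] The midlines $\Re z=\frac12$ and $\Im z=\frac12$ meet no hole. Indeed, they miss $Q_1,\dots,Q_4$, and in a cell of level $1$ they run along a side ($n$ even) or along a midline ($n$ odd).
\end{enumerate}

The peripheral circles of a carpet are exactly the Jordan curves in it that do not separate it \cite{Wh}. So a homeomorphism $f$ between carpets preserves peripheral circles. Filling in the complementary regions one at a time extends $f$ to a homeomorphism of $\mathbb S^2$; the extension is continuous because the diameters of the regions tend to $0$. We denote such an extension by $f$ as well. Whether it preserves orientation can be read off on any peripheral circle, so this depends only on the original map.

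\subsection{Images of lines}
Recall that $A=[0,1]^2\setminus Q_1$. This is a closed annulus containing $F$ and bounded by $O$ and $M_1$. The next lemma is the only place where the inequality defining quasisymmetry is used.

\begin{lem}\label{lem:lines}
Let $\psi:A\to[0,1]^2$ be an embedding that is quasisymmetric on $F$ and maps each hole in $A$ onto a square. Then $\psi(F\cap L)$ has one-dimensional Hausdorff measure zero for almost every horizontal and almost every vertical line $L$.
\end{lem}

\begin{proof}
In each cell $T$ of level $k\ge1$ choose a hole $Q_T$ of level $k+1$. If $a,b$ are two corners of $Q_T$ and $z\in F\cap T$, then $\|z-a\|\le n\|a-b\|$. Therefore
\[
\diam\psi(F\cap T)\le2\eta(n)\,\ell(\psi(Q_T)).
\]
Let $h_k(y)$ be the sum of $\diam\psi(F\cap T)$ over the cells $T$ of level $k$ that meet the line $\Im z=y$. The squares $\psi(Q_T)$ are disjoint and lie in $[0,1]^2$. By the Cauchy--Schwarz inequality and (F3),
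\[
\int h_k(y)\,dy\le2\eta(n)\sum_Tn^{-k}\ell(\psi(Q_T))\le2\eta(n)\Big(\sum_Tn^{-2k}\Big)^{1/2}\longrightarrow0 .
\]
Fatou's lemma gives $\liminf_kh_k(y)=0$ for almost every $y$. This proves the claim for horizontal lines, and vertical lines are treated in the same way.
\end{proof}

\subsection{Maps that fix the corners}

\begin{lem}\label{lem:corners}
If a quasisymmetric map $f$ of $F$ onto $F_{n',p'}$ fixes the four corners of the unit square, then $f(z)=z$ for all $z\in F$.
\end{lem}

\begin{proof}
The map $f$ preserves $O$ and each of its sides, and its extension takes holes to holes. Let $L$ be a horizontal line that crosses the unit square and satisfies the conclusion of Lemma~\ref{lem:lines}. For $a,b\in F\cap L$, the interval $\Re f([a,b])$ is covered, up to a null set, by the intervals $\Re f(Q)$ for the holes $Q$ that meet $[a,b]$. Hence
\begin{equation}\label{eq:segment}
|\Re f(a)-\Re f(b)|\le\sum_{Q\cap[a,b]\ne\emptyset}\ell(f(Q)).
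\end{equation}
Take $a,b$ on the two vertical sides of $O$ and integrate over $L$. This gives $1\le\sum_Q\ell(Q)\ell(f(Q))$. As $\sum_Q\ell(Q)^2=\sum_Q\ell(f(Q))^2=1$, it follows that $\ell(f(Q))=\ell(Q)$ for every hole $Q$.

The right side of \eqref{eq:segment} is therefore at most $\|a-b\|$. Comparing $z\in F\cap L$ with the two points of $O\cap L$, we get $\Re f(z)\le\Re z$ and $1-\Re f(z)\le1-\Re z$. So $\Re f(z)=\Re z$. The points $z$ obtained in this way are dense in the vertical sides of the holes, hence in $F$. Thus $\Re f(z)=\Re z$ on $F$, and likewise $\Im f(z)=\Im z$.
\end{proof}

\section{Self-embeddings of an annulus}\label{sec:embeddings}

Let $\E$ be the set of all topological embeddings $\psi:A\to A$ such that
\begin{enumerate}
\item $\psi$ maps each hole in $A$ onto a hole;
\item $\psi$ is quasisymmetric on $F$;
\item $\psi$ is injective on the fundamental group of $A$.
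\end{enumerate}
The boundaries of the holes in $A$ are dense in $F$, so (1) implies $\psi(F)\subset F$. Hence $\E$ is closed under composition.

\subsection{A uniform lower bound}

\begin{prop}\label{prop:key}
For every $\delta>0$ there is $\varepsilon>0$ such that $\diam\psi(E)\ge\varepsilon$ for all $\psi\in\E$ and all connected sets $E\subset F$ with $\diam E\ge\delta$.
\end{prop}

\begin{proof}
Fix $N\ge1$ with $n^{-N}<\delta$, and let $\psi$ and $E$ be as in the statement. Choose $z_0\in\psi(E)$ and put $d(z)=\|z-z_0\|$.

\emph{Step 1: a family of nets.} For $0<t<n^{-N}$, let $\Gamma_t\subset A$ consist of the points in cells of level $N$ whose real or imaginary part lies in $t+n^{-N}\mathbb Z$. It meets each such cell in a cross. By (F1), $\Gamma_t$ is connected. It meets $E$, because one coordinate projection of $E$ is an interval longer than $n^{-N}$.

By (F1) and (F2), the cells of level $N$ touching $M_1$ form a ring, so $\Gamma_t$ contains a loop around $Q_1$. The image of this loop is not contractible in $A$. It therefore winds around every point of $Q_1$ and has diameter at least $1/n$. Consequently
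\begin{equation}\label{eq:range}
d(\psi(\Gamma_t))\ \text{ is an interval containing every $s$ with }\ \diam\psi(E)\le s\le\frac1{2n}.
\end{equation}
A hole $Q$ meets $\Gamma_t$ for a set of parameters $t$ of measure at most $2\ell(Q)$. If $Q$ has level at most $N$, it meets no $\Gamma_t$ at all.

\emph{Step 2: rings around $z_0$.} Put $s_j=(2n)^{-j-1}$ and $R_j=\{s_j\le d\le2s_j\}$. For $j\ge1$, at most one hole meets both $R_j$ and $\{d\ge s_{j-1}\}$. Indeed, two such holes would have sides at least $(2n-2)s_j$ and distance at most $4s_j$, contrary to (F2).

Let $\HH_j$ be the set of holes $Q\subset A$ such that $\psi(Q)$ meets $R_j$ and lies in $\{d<s_{j-1}\}$. The sets $\HH_1,\HH_2,\dots$ are pairwise disjoint. With at most one exception, every hole whose image meets $R_j$ belongs to $\HH_j$.

For $Q\in\HH_j$ put $\lambda(Q)=\min\{\ell(\psi(Q)),s_j\}$. Then $\psi(Q)$ contains a square of side $\lambda(Q)$ that meets $R_j$. These squares are disjoint and lie in $\{d\le3s_j\}$, so
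\begin{equation}\label{eq:area}
\sum_{Q\in\HH_j}\lambda(Q)^2\le36s_j^2 .
\end{equation}

\emph{Step 3: each ring uses up a definite area.} Suppose that $j\ge1$ and $s_j\ge\diam\psi(E)$. By Step~1, the exceptional hole for $R_j$ meets $\Gamma_t$ for a set of $t$ of measure at most $2n^{-N-1}$. The remaining parameters have measure at least $(n-2)n^{-N-1}\ge n^{-N-1}$.

For almost every remaining $t$, Lemma~\ref{lem:lines} shows that $d(\psi(F\cap\Gamma_t))$ is a null set. By \eqref{eq:range}, almost all of $[s_j,2s_j]$ is then covered by the intervals $d(\psi(Q))$ with $Q\in\HH_j$ and $Q\cap\Gamma_t\ne\emptyset$. Each of them covers a length of at most $\lambda(Q)$. Thus
\[
s_j\le\sum_{Q\in\HH_j,\ Q\cap\Gamma_t\ne\emptyset}\lambda(Q).
\]
Integrate over these $t$, and apply the Cauchy--Schwarz inequality and \eqref{eq:area}:
\[
n^{-N-1}s_j\le2\sum_{Q\in\HH_j}\ell(Q)\lambda(Q)\le12s_j\Big(\sum_{Q\in\HH_j}\ell(Q)^2\Big)^{1/2}.
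\]
So the holes in $\HH_j$ have total area at least $1/J$, where $J=144n^{2N+2}$. Since the $\HH_j$ are disjoint, this can hold for at most $J$ indices $j$. Hence $\diam\psi(E)>s_{J+1}$, and we take $\varepsilon=s_{J+1}$.
\end{proof}

\subsection{Schwarz lemma}

\begin{cor}\label{cor:schwarz}
If $\psi\in\E$, then every hole in $A$ is the image of a hole under $\psi$.
\end{cor}

\begin{proof}
Let $Q\subset A$ be a hole. All iterates $\psi^k$ belong to $\E$. Proposition~\ref{prop:key}, with $E=\partial Q$, bounds the sides of the holes $\psi^k(Q)$ from below. Only finitely many holes are that large, so $\psi^k(Q)=\psi^l(Q)$ for some $k<l$. By injectivity, $Q=\psi^{l-k}(Q)$.
\end{proof}

\subsection{Three-circle theorem}

\begin{cor}\label{cor:three}
If $g\in\QS(F)$ preserves orientation and maps each of $O$, $M_1$, $M_3$ to itself, then $g$ is the identity.
\end{cor}

\begin{proof}
Extend $g$ to a homeomorphism of $A$. Then $g^k\in\E$ for all $k\in\mathbb Z$. Take $\varepsilon$ from Proposition~\ref{prop:key} for $\delta=\frac1{2n}$. If $\sigma$ is a path in $F$ of diameter less than $\varepsilon$, the proposition applied to $g^{-k}$ gives $\diam g^k(\sigma)<\frac1{2n}$. The center $c$ of $Q_1$ has distance at least $\frac1{2n}$ from $F$. So $g^k(\sigma)$ lies in a square that omits $c$, and $\arg(z-c)$ changes by at most $\pi$ along it. By subdivision, for each path $\gamma$ in $F$,
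\begin{equation}\label{eq:twist}
\text{the change of $\arg(z-c)$ along $g^k\circ\gamma$ is bounded independently of $k$.}
\end{equation}

Pass to the universal cover $w\mapsto c+e^w$ of $A$. The preimage $\widetilde O$ of $O$ is a curve parametrized by $\Im w\in\mathbb R$. Since $M_3$ bounds a disk in $A$, it lifts to a closed curve $\widetilde M$. Choose the lift $\tilde g$ of $g$ that preserves $\widetilde M$. It acts on $\widetilde O$ as an increasing homeomorphism.

Let $w\in\widetilde O$. By (F1), we can join $\widetilde M$ to $w$ by a path that projects into $F$. Since $\widetilde M$ is compact and invariant, \eqref{eq:twist} shows that the monotone sequence $\Im\tilde g^k(w)$, $k\ge0$, is bounded. Hence it converges. If $\tilde g(w)\ne w$, the arc of $\widetilde O$ between these points projects to a nondegenerate connected set $E\subset O$ with $\diam g^k(E)\to0$. This contradicts Proposition~\ref{prop:key}. So $g$ fixes $O$ pointwise, and Lemma~\ref{lem:corners} applies.
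\end{proof}

\section{Distinguished peripheral circles}\label{sec:five}

Two distinct peripheral circles are \emph{siblings} if they bound holes with the same parent. The boundary of a hole has three siblings, and $O$ has none. We give $O$ level $0$, and give the boundary of a hole the level of that hole.

\begin{prop}\label{prop:five}
Every $f\in\QS(F)$ permutes the set $\mathcal P=\{O,M_1,M_2,M_3,M_4\}$.
\end{prop}

\begin{proof}
We claim that, for each $i$, the circles $f(O)$ and $f(M_i)$ either are siblings or both belong to $\mathcal P$. This suffices. The first alternative holds for at most three values of $i$, so $f(O)\in\mathcal P$. Then either alternative gives $f(M_i)\in\mathcal P$.

To prove the claim, precompose $f$ with an element of $H$ so that $i=1$. Name the two image circles $C$ and $C'$, where the level of $C$ is at least that of $C'$, and assume that they are not siblings. Let $T$ be the parent of the hole bounded by $C$. The complementary region of $F$ bounded by $C'$ is then disjoint from $T$.

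Choose a similarity $\phi$ of $[0,1]^2$ onto $T$ with $\phi(M_1)=C$. Then $\phi(F)=F\cap T$, and $\phi(A)$ lies in the annulus $f(A)$ bounded by $C$ and $C'$. So
\[
\psi=f^{-1}\circ\phi:A\longrightarrow A
\]
is an embedding. It is quasisymmetric on $F$, takes holes to holes, and maps $M_1$ homeomorphically onto a boundary circle of $A$. Thus $\psi\in\E$.

By Corollary~\ref{cor:schwarz}, $f(Q)\subset T$ for every hole $Q\subset A$. In other words, $T$ contains every complementary region of $F$ except the one bounded by $C'$. A cell of positive level misses infinitely many holes, so $T=[0,1]^2$. Hence $C$ is one of the $M_j$ and $C'=O$.
\end{proof}

\section{Quasisymmetric rigidity}\label{sec:rigidity}

Let $R_D$ and $R_V$ be the reflections in the lines $\Re z=\Im z$ and $\Re z=\frac12$. They act on $\mathcal P$ as the permutations $(M_2\,M_4)$ and $(M_1\,M_2)(M_3\,M_4)$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
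By Proposition~\ref{prop:five}, the group $G=\QS(F)$ acts on $\mathcal P$. This action is faithful. To see this, let $g\in G$ fix all five circles. If $g$ preserves orientation, it is the identity by Corollary~\ref{cor:three}. If not, that corollary applies to $g\circ R_D$ and gives $g=R_D$, which is impossible because $R_D$ moves $M_2$.

Suppose that $G\ne H$. If $G$ fixes $O$, then it is the full symmetric group on $\{M_1,\dots,M_4\}$, in which $H$ has index $3$. If $G$ moves $O$, then it is doubly transitive on $\mathcal P$, because $H$ fixes $O$ and is transitive on the other four circles. In both cases there are $g_1,g_2\in G$ that take the pair $\{M_2,M_4\}$ to $\{M_1,M_2\}$ and to $\{M_3,M_4\}$, respectively. The map
\[
(g_1\circ R_D\circ g_1^{-1})\circ(g_2\circ R_D\circ g_2^{-1})
\]
acts on $\mathcal P$ as $(M_1\,M_2)(M_3\,M_4)$, so it equals $R_V$. But it preserves orientation, and $R_V$ does not. Hence $G=H$.
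\end{proof}

An element of $H$ that preserves a hole fixes its center. By (F4), we obtain the following.
\begin{enumerate}
\item[($*$)] The two diagonal reflections are the only nontrivial elements of $H$ that preserve more than one peripheral circle of $F$. Every other nontrivial element preserves $O$ alone.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The quarter turn of $S_m$ has order four and preserves two peripheral circles, the outer one and the middle one. A quasisymmetric map of $S_m$ onto $F$ would conjugate it to an element of $\QS(F)=H$ with the same two properties. This contradicts ($*$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Let $f$ be a quasisymmetric map of $F_{n,p}$ onto $F_{n',p'}$. By Theorem~\ref{thm:rigid}, conjugation by $f$ is an isomorphism between the groups $H$ acting on the two carpets. By ($*$), it takes diagonal reflections to diagonal reflections, and $f(O)=O$. The corners are the points of $O$ fixed by a diagonal reflection, so $f$ permutes them.

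As $f$ is a homeomorphism of $O$, it preserves or reverses the cyclic order of the corners. After composing with an element of $H$, we may therefore assume that it fixes each of them. Lemma~\ref{lem:corners} now gives $F_{n,p}=F_{n',p'}$. The largest holes of this set have side $1/n=1/n'$ and lie at distance $p/n=p'/n'$ from $O$. Hence $(n,p)=(n',p')$. The converse is trivial.
\end{proof}

\end{document}
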